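\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sfL}{{\sf L}}
\newcommand{\scrl}{\mathcal L}
\newcommand{\scri}{\mathcal I}
\newcommand{\scrp}{\mathcal P}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfp}{\mathbf p}
\newcommand{\Id}{{\rm Id}}
\newcommand{\yp}{y_{\rm p}}
\newcommand{\yv}{y_{\rm v}}
\newcommand{\yda}{y_{\rm da}}
\newcommand{\ydd}{y_{\rm dd}}
\newcommand{\yfp}{y_{\rm fp}}

\title{Total positivity of the multivariate Laguerre polynomials:\\
Necessary and sufficient conditions at every order}
\author{Claude}
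\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb, Dyachenko, P\'etr\'eolle and Sokal proved that a triangle of five-variable polynomials counting Laguerre digraphs is totally positive, and that its row-generating polynomials are Hankel-totally positive, when the weights obey certain inequalities. We replace these inequalities by the exact ones. For each $1\le r\le\infty$, and over any partially ordered commutative ring, both conclusions hold at order $r$ whenever one explicit tridiagonal matrix is totally positive of order $r$. This condition is also necessary when the cycle weight is an indeterminate and positive integers can be cancelled in inequalities. As applications we find the exact order of total positivity for real weights, and we obtain Schur-positive Hankel minors. The proof factors the Hankel matrix and expands the minors of the middle factor over disjoint paths in a grid. The main lemma expresses a class of block-tridiagonal determinants positively in terms of continuants.
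\end{abstract}

\noindent{\bf MSC 2020:} 05A15 (Primary); 05A20, 13F60, 15B48, 33C45 (Secondary).

\section{Introduction and statement of main results}

In 1984 Foata and Strehl \cite{FS} showed that the Laguerre polynomials count digraphs built from paths and cycles. Corteel and Sokal later conjectured that these polynomials are coefficientwise Hankel-totally positive. This was proven by Zhu \cite{Zhu21,Zhu22} and by Deb, Dyachenko, P\'etr\'eolle and Sokal \cite{DDPS}, who obtained it from a theorem involving five additional weights. That theorem restricts the weights so that a quadridiagonal production matrix becomes totally positive. In the present paper we determine which restrictions are really needed.

\subsection{The multivariate Laguerre polynomials}

A \emph{Laguerre digraph} on $\{1,\dots,n\}$ is a digraph whose components are directed paths and directed cycles. Isolated vertices count as paths and loops as cycles. A missing predecessor or successor of a vertex is taken to be $0$. Give each vertex the weight
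\begin{itemize}
\item $\yp$ if it is larger than both its neighbors (a peak);
\item $\yv$ if it is smaller than both (a valley);
\item $\yda$ if its predecessor is smaller and its successor larger (a double ascent);
\item $\ydd$ if its predecessor is larger and its successor smaller (a double descent);
\item $\yfp$ if it carries a loop.
\end{itemize}
Give each cycle a further weight $\lambda$. Every path contains a peak, so the total weight of the digraphs with $n$ vertices and $k$ paths is divisible by $\yp^k$. Let $\sfL_{nk}$ be the quotient. The unit-lower-triangular matrix $\sfL$ is denoted $\widehat{\sfL}^{(-1+\lambda)\flat}$ in \cite{DDPS}. Its row-generating polynomials and their reversals are
\[
\scrl_n(x)=\sum_k \sfL_{nk}\,x^k,\qquad
\overline{\scrl}_n(x)=\sum_k \sfL_{nk}\,x^{n-k}.
\]
(Restoring the factor $\yp^k$ replaces $x$ by $\yp x$ in $\scrl_n$.) The vertex weights enter $\sfL$ only through
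\[
s=\yda+\ydd,\qquad p=\yp\yv,\qquad f=\yfp ;
\]
see \eqref{eq.P}. We also use the binomial matrix $B_x=\bigl(\binom nk x^{n-k}\bigr)_{n,k\ge0}$.

\subsection{Total positivity and earlier work}

A \emph{partially ordered commutative ring} is a commutative ring $R$ with a set of ``nonnegative'' elements. This set contains $0$ and $1$, is closed under sums and products, and meets its negative only in $0$. Polynomial rings over $R$ always carry the coefficientwise order. For $1\le r\le\infty$, a matrix is \emph{totally positive of order $r$} (TP$_r$) if its minors of size at most $r$ are nonnegative. A sequence $(a_n)$ is \emph{Hankel-TP$_r$} if the matrix $(a_{i+j})$ is TP$_r$. We omit the subscript when $r=\infty$.

The result that we shall sharpen is the following.

\begin{theorem}[{\cite[Theorem 1.4]{DDPS}}]\label{thm.old}
Suppose that, in a partially ordered commutative ring,
\begin{equation}\label{eq.old}
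\lambda\ge0,\quad \yp\ge0,\quad \yv\ge0,\quad
s\ge\yp+\yv,\quad \lambda f\ge\lambda\yp ,
\end{equation}
or that the same holds with $\yp$ and $\yv$ exchanged. Then $\sfL$ and $\sfL B_x$ are TP, and $(\scrl_n(x))$ and $(\overline{\scrl}_n(x))$ are Hankel-TP.
\end{theorem}

Two other results are close to ours. The case $\lambda=0$, in which cycles are forbidden, is covered at every order by the work of P\'etr\'eolle and Sokal on Lah polynomials \cite{PS}. And Zhu \cite{Zhu26} has recently shown that, for \emph{real} series $K_i(t)$, the sequence with exponential generating function $\exp\sum_i z_iK_i(t)$ is coefficientwise Hankel-TP in the $z_i$ exactly when each $K_i'$ is the exponential generating function of a Stieltjes moment sequence. This decides Hankel-total positivity in $x$ and $\lambda$ when the vertex weights are fixed real numbers and $r=\infty$, and we claim nothing new in that case. Zhu's criterion does not address finite $r$, nor positivity in the vertex weights.

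\subsection{Statement of main results}

Define polynomials $h_n$ and $c_n$ in $s,p,f$ by
\begin{equation}\label{eq.hc}
h_{-1}=0,\quad h_0=1,\quad h_n=s\,h_{n-1}-p\,h_{n-2},\quad
c_n=f\,h_{n-1}-p\,h_{n-2}\quad(n\ge1).
\end{equation}
These are the contiguous principal minors of the tridiagonal matrix
\[
T=\begin{bmatrix} f&1&&\\ p&s&1&\\ &p&s&\ddots\\ &&\ddots&\ddots\end{bmatrix}:
\]
a block of size $n$ has determinant $c_n$ if it contains the corner, and $h_n$ if it does not.

\begin{theorem}[Sufficient conditions]\label{thm.main}
Fix $1\le r\le\infty$. Let $\lambda,s,p,f$ be elements of a partially ordered commutative ring $R$ such that
\begin{equation}\label{eq.new}
\lambda\ge0,\qquad p\ge0,\qquad
h_n\ge0\ \text{ and }\ \lambda c_n\ge0\quad\text{for all integers }1\le n\le r .
\end{equation}
Then:
\begin{itemize}
\item[(a)] $\sfL$ is TP$_r$ in $R$.
\item[(b)] $\sfL B_x$ is TP$_r$ in $R[x]$.
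\item[(c)] $(\scrl_n(x))_{n\ge0}$ is Hankel-TP$_r$ in $R[x]$.
\item[(d)] $(\overline{\scrl}_n(x))_{n\ge0}$ is Hankel-TP$_r$ in $R[x]$.
\end{itemize}
\end{theorem}

This contains Theorem~\ref{thm.old}. Indeed, assume \eqref{eq.old} and put $d_n=h_n-\yv h_{n-1}$. Then $d_0=1$ and
\[
d_{n+1}=\yp d_n+(s-\yp-\yv)h_n,\qquad
\lambda c_{n+1}=\lambda(f-\yp)h_n+\lambda\yp d_n ,
\]
so $d_n$, $h_n$ and $\lambda c_n$ are nonnegative by induction.

Our second theorem shows that no further weakening is possible if the conclusion is to hold coefficientwise in $\lambda$. Say that $b\in R$ \emph{can be cancelled} if $ba\ge0$ implies $a\ge0$. In a polynomial ring over $\Z$ or $\R$, positive integers and monomials can be cancelled.

\begin{theorem}[Exact conditions]\label{thm.iff}
Fix $1\le r\le\infty$. Let $s,p,f$ belong to a partially ordered commutative ring $R$ in which positive integers can be cancelled, and let $\lambda,x$ be indeterminates. Consider the following statements:
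\begin{itemize}
\item[(i)] $p\ge0$, and $h_n,c_n\ge0$ for $1\le n\le r$. Equivalently, $T$ is TP$_r$.
\item[(ii)] $\sfL$ is TP$_r$ in $R[\lambda]$.
\item[(iii)] $\sfL B_x$ is TP$_r$ in $R[\lambda,x]$.
\item[(iv)] $(\scrl_n(x))_{n\ge0}$ is Hankel-TP$_r$ in $R[\lambda,x]$.
\end{itemize}
Then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent, and they imply {\rm(iv)}. If $p$ can also be cancelled, all four are equivalent.
\end{theorem}

For a single fixed value of $\lambda$ we assert only sufficiency.

\subsection{Applications}

The theorems give new information even for real weights. When $s^2<4p$, total positivity holds at most up to a finite order, which we can now determine.

\begin{corollary}[Real weights]\label{cor.real}
Let $s,p,f$ be real with $p>0$, and let $r<\infty$. Then each of {\rm(ii)--(iv)} holds if and only if
\[
s\ge 2\sqrt p\,\cos\frac{\pi}{r+1}\qquad\text{and}\qquad f\,h_{r-1}\ge p\,h_{r-2}.
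\]
\end{corollary}

Thus $p=1$ and $s=f=2\cos\frac{\pi}{r+1}$ give order exactly $r$. For $r=2$ this is the enumeration of Laguerre digraphs without double descents, by paths and cycles.

Next take $\yp=\ydd=v_-$, $\yv=\yda=v_+$ and $\yfp=v_0$. Then $\sfL$ counts Laguerre digraphs with weights $v_-$, $v_+$ and $v_0$ for decreasing edges, increasing edges and loops \cite[Section 1.4]{DDPS}.

\begin{corollary}[Edge weights]\label{cor.edge}
Let $v_-,v_+,\lambda,x$ be indeterminates.
\begin{itemize}
\item[(a)] Let $v_0=av_-+bv_+$ with $a,b\in\R$. Then each of {\rm(ii)--(iv)} holds with $r=\infty$ and $R=\R[v_-,v_+]$ if and only if $a\ge0$, $b\ge0$ and $a+b\ge1$.
\item[(b)] Let $v_0=v_-+v_+$. In every minor of $\sfL B_x$ or of $(\scrl_{i+j}(x))$, the coefficient of each monomial $\lambda^kx^l$ is a Schur-positive polynomial in $v_-,v_+$. That is, its coefficients are nonnegative, symmetric and unimodal.
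\end{itemize}
\end{corollary}

In part (a), the hypotheses of Theorem~\ref{thm.old} would require $a\ge1$ or $b\ge1$. In part (b), that theorem gives nonnegativity but not unimodality.

\subsection{Plan of this paper}

Section~\ref{sec.prelim} recalls what we need from \cite{DDPS}. In Section~\ref{sec.triangle} we treat the coefficient matrix. In Section~\ref{sec.hankel} we factor the Hankel matrix, and thereby reduce Theorem~\ref{thm.main} to the total positivity of a matrix $M$ that does not involve $f$. Section~\ref{sec.layered} proves a general positivity theorem for block-tridiagonal determinants, and Section~\ref{sec.M} applies it to $M$. Theorem~\ref{thm.iff} and the corollaries are proven in Section~\ref{sec.necessity}. In Appendix~\ref{app.multiple} we extend the univariate theorem of \cite{DDPS} in another direction, proving the diagonal case of Sokal's conjecture on multiple Laguerre polynomials.

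\section{Preliminaries}\label{sec.prelim}

We write $[a,b]$ for an interval of integers and $A_{I,J}$ for a submatrix, and we put $A_I=A_{I,I}$. The \emph{output matrix} of a row-finite matrix $Q$ has entries $(Q^n)_{0k}$. By the Cauchy--Binet formula, products of TP$_r$ matrices are TP$_r$. The following facts hold over every partially ordered commutative ring.
\begin{itemize}
\item[(F1)] Nonnegative bidiagonal matrices are TP, and so is $B_x$ \cite[Lemmas 2.1 and 2.2]{DDPS}.
\item[(F2)] A tridiagonal matrix is TP$_r$ if and only if its off-diagonal entries, and its contiguous principal minors of size at most $r$, are nonnegative. Adding a nonnegative diagonal matrix preserves this property \cite[Corollary 2.5 and Proposition 2.6]{DDPS}.
\item[(F3)] If $Q$ is TP$_r$, then its output matrix is TP$_r$ and the sequence $((Q^n)_{00})_{n\ge0}$ is Hankel-TP$_r$ \cite[Theorems 2.9 and 2.15]{DDPS}.
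\end{itemize}

We also need two descriptions of $\sfL$. First, by \cite[Proposition 1.5(a)]{DDPS} it is the output matrix of the tridiagonal matrix $P$ given by
\begin{equation}\label{eq.P}
P_{k,k+1}=1,\qquad P_{kk}=\lambda f+ks,\qquad P_{k,k-1}=k(k-1+\lambda)p .
\end{equation}
Second, put $\phi(u)=1+su+pu^2$, and define formal power series $F(t)$ and $G(t)$ by
\[
G'=\phi(G),\quad G(0)=0,\qquad F'/F=f+pG,\quad F(0)=1 .
\]
Then \cite[Section 4 and Corollary 2.20]{DDPS}
\begin{equation}\label{eq.egf}
\sum_n\sfL_{nk}\frac{t^n}{n!}=F^\lambda\frac{G^k}{k!},\qquad
\sum_n(\sfL B_x)_{nk}\frac{t^n}{n!}=F^\lambda e^{xG}\frac{G^k}{k!}.
\end{equation}
The zeroth column of $\sfL B_x$ is $(\scrl_n(x))_{n\ge0}$.

All the identities that we shall specialize to $R$ are between polynomials with integer coefficients. In proving them we may therefore treat the parameters as indeterminates over $\Q$.

\section{The coefficient matrix: Proof of Theorem~\ref{thm.main}(a,b)}\label{sec.triangle}

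Given $S\subseteq[a,b]$, cut the interval $[a,b]$ just before each element of $S$. This gives an initial piece of length $m_0\ge0$, followed by pieces of lengths $m_1,\dots,m_{|S|}\ge1$.

\begin{lemma}[Contiguous principal minors of $P$]\label{lem.slots}
For $0\le a\le b$,
\begin{equation}\label{eq.slots}
\det P_{[a,b]}=\sum_{S\subseteq[a,b]}\Bigl(\prod_{k\in[a,b]\setminus S}k\Bigr)\,
h_{m_0}\prod_{i=1}^{|S|}\lambda c_{m_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T^S$ be the tridiagonal matrix on $[a,b]$ with superdiagonal $1$, in which the subdiagonal and diagonal entries of row $k$ are $(0,f)$ for $k\in S$ and $(p,s)$ for $k\notin S$. It is block-triangular, with determinant $h_{m_0}\prod_i c_{m_i}$. So the right side of \eqref{eq.slots} is the sum of the $\det T^S$, weighted by a factor $\lambda$ for each $k\in S$ and a factor $k$ for each $k\notin S$.

Expand $\det T^S$ over the tilings of $[a,b]$ by singletons and dominoes. For a fixed tiling, the sum over $S$ factors over the tiles. A singleton $\{k\}$ contributes $\lambda f+ks$, and a domino $\{k-1,k\}$ contributes $-(\lambda+k-1)\,kp$. This is the tiling expansion of $\det P_{[a,b]}$.
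\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a,b)]
By \eqref{eq.new}, Lemma~\ref{lem.slots} and (F2), the matrix $P$ is TP$_r$. Then (F3) gives (a), and (F1) gives (b).
\end{proof}

\section{The Hankel matrix: Proof of Theorem~\ref{thm.main}(c,d)}\label{sec.hankel}

Let $\alpha_1,\alpha_2,\dots$ be indeterminates, and set $\alpha_0=0$. Define polynomials $\ell_k(u)$ by $\ell_0=1$ and
\begin{equation}\label{eq.ell}
\ell_{k+1}=\bigl[x\,\phi(u)+(\alpha_{2k}+\alpha_{2k+1})u\bigr]\ell_k
-\alpha_{2k-1}\alpha_{2k}\,u^2\,\ell_{k-1},
\end{equation}
the last term being absent for $k=0$. Let $M$ be the row-finite matrix with entries $M_{kl}=[u^l]\,\ell_k(u)$.

\begin{proposition}[Factorization of the Hankel matrix]\label{prop.factor}
Specialize $\alpha_{2k}=kp$ and $\alpha_{2k+1}=(k+\lambda)p$, and let $D={\rm diag}(0!,1!,2!,\dots)$. Then
\begin{equation}\label{eq.factor}
\bigl(\scrl_{i+j}(x)\bigr)_{i,j\ge0}=\sfL\,M\,D\,(\sfL B_x)^{\rm T}.
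\end{equation}
\end{proposition}

For $x=0$ this is the classical Stieltjes--Rogers addition formula.

\begin{proof}
The function
\[
w=\frac{g+u+sgu}{1-pgu}=u+\frac{g\,\phi(u)}{1-pgu}=g+\frac{u\,\phi(g)}{1-pgu}
\]
satisfies $\partial w/\partial g=\phi(u)/(1-pgu)^2$ and $\phi(w)=\phi(g)\phi(u)/(1-pgu)^2$. Substitute $g=G(t)$ and $u=G(t')$. Then $\partial w/\partial t=\phi(w)$, and $w=G(t')$ at $t=0$. Hence $w=G(t+t')$. Moreover
\[
F(t+t')=\frac{F(t)F(t')}{1-pgu},
\]
because the two sides agree at $t=0$ and both have logarithmic $t$-derivative $f+pw$. So the series $E=F^\lambda e^{xG}$ obeys
\begin{equation}\label{eq.addition}
E(t+t')=F(t)^\lambda\,\Psi(g,u)\,E(t'),\qquad
\Psi(g,u)=(1-pgu)^{-\lambda}\exp\frac{xg\,\phi(u)}{1-pgu}.
\end{equation}
Now $(1-pgu)^2\,\partial_g\Psi=[\lambda pu(1-pgu)+x\phi(u)]\Psi$. Extracting the coefficient of $g^k/k!$ gives exactly \eqref{eq.ell} with the stated $\alpha_i$. Therefore $\Psi=\sum_{k,l}M_{kl}\,u^lg^k/k!$. Insert this into \eqref{eq.addition}, use \eqref{eq.egf}, and compare coefficients of $t^it'^j/(i!\,j!)$.
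\end{proof}

The main work lies in the middle factor, which we treat for arbitrary $\alpha_i$.

\begin{theorem}[Minors of the middle factor]\label{thm.M}
Every $n\times n$ minor of $M$ can be written as a polynomial with nonnegative integer coefficients in $x$, $p$, the $\alpha_i$, and $h_1,\dots,h_n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}(c,d) assuming Theorem~\ref{thm.M}]
Under \eqref{eq.new} the specialized $\alpha_i$ are nonnegative, so $M$ is TP$_r$ in $R[x]$. The other factors in \eqref{eq.factor} are TP$_r$ by parts (a) and (b). This proves (c). Since $\overline{\scrl}_n(x)=x^n\scrl_n(1/x)$, each Hankel minor in (d) has the same coefficients as the corresponding minor in (c), in reverse order.
\end{proof}

\section{Determinants of layered matrices}\label{sec.layered}

Let $s_1,\dots,s_n$ and $\bfp=(p_1,\dots,p_{n-1})$ be indeterminates. Let $\Gamma$ be a finite set, partitioned into possibly empty \emph{layers} $\Gamma_1,\dots,\Gamma_n$. We call a $\Gamma\times\Gamma$ matrix \emph{layered} if the row of each $v\in\Gamma_j$ has
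\begin{itemize}
\item the entry $s_j$ on the diagonal;
\item at most one entry $-1$, in a column belonging to $\Gamma_{j+1}$;
\item at most one entry $-p_{j-1}$, in a column belonging to $\Gamma_{j-1}$;
\end{itemize}
and zeros elsewhere. The basic example has one element in each layer of an interval $[a,b]$, with all the permitted entries present. Its determinant is the \emph{continuant} $K_{[a,b]}$, which satisfies
\begin{equation}\label{eq.K}
K_{[a,b]}=s_bK_{[a,b-1]}-p_{b-1}K_{[a,b-2]}\quad(b>a),\qquad
K_{[a,a]}=s_a,\quad K_\varnothing=1 .
\end{equation}

\begin{theorem}[Positivity of layered determinants]\label{thm.layered}
The determinant of a layered matrix is a polynomial with nonnegative integer coefficients in the $p_j$ and the continuants $K_I$, $I\subseteq[1,n]$.
\end{theorem}

We first obtain a positive Laurent expansion for each order in which the layers can be eliminated. We then show that these expansions together imply the theorem.

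The second step is the type~A case of the principle that cluster monomials form an atomic basis. This principle is due to Sherman and Zelevinsky \cite{SZ} in rank 2 and to Cerulli Irelli \cite{CI} in simply-laced finite type; see also Dupont and Thomas \cite{DT}. For continuants as cluster variables, see Yang and Zelevinsky \cite{YZ}. We give a direct proof of the version needed here.

\subsection{Contraction and elimination}

Write $e_v$ for the unit row vector at $v$. A \emph{link of weight $\gamma$} is a matrix whose only possibly nonzero row, say row $v$, equals either $\gamma e_v$ or $\gamma(e_v-e_w)$ with $w$ in the same layer as $v$. The next lemma uses the argument behind the matrix-tree theorem; compare \cite{Chaiken}.

\begin{lemma}[Contraction]\label{lem.contract}
Add finitely many links to a layered matrix. The determinant of the result is a sum of terms, each of which is a product of link weights times the determinant of a layered matrix with the same parameters $s_j,p_j$.
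\end{lemma}

\begin{proof}
Expand by linearity in each row. In a typical term, after the link weights are extracted, the rows $v$ in some set $S$ equal $e_v-e_{\psi(v)}$. Here $e_{\psi(v)}=0$ if $\psi(v)$ is undefined. The remaining rows are those of the layered matrix.

If $\psi$ has a cycle in $S$, the rows on that cycle sum to zero and the term vanishes. Otherwise, if $S\neq\varnothing$, choose $v\in S$ with $\psi(v)$ undefined or outside $S$. Add column $v$ to column $\psi(v)$ if the latter exists, so that row $v$ becomes $e_v$. Then delete row and column $v$. The determinant is unchanged, and every entry in column $v$ has been dropped or moved to another column of the same layer. So the matrix has the same form as before, with a smaller $S$. Repeat until $S$ is empty.
\end{proof}

Let $\omega$ be a linear ordering of $[1,n]$. For each $j$, let $I_j$ be the largest interval containing $j$ among whose elements $j$ comes last. Put $\scri_\omega=\{I_1,\dots,I_n\}$.

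\begin{lemma}[Elimination]\label{lem.elim}
For every ordering $\omega$, the determinant of a layered matrix is a Laurent polynomial in the $K_I$, $I\in\scri_\omega$, with coefficients in $\N[\bfp]$.
\end{lemma}

\begin{proof}
Apply Gaussian elimination, in the order $\omega$, to the tridiagonal matrix that defines $K_{[1,n]}$. Let $\delta_j$ be the pivot at $j$. The product of the pivots used up to a given stage is the corresponding principal minor. Hence $\delta_j=K_{I_j}/(K_{I'}K_{I''})$, where $I'$ and $I''$ are the parts of $I_j$ on the two sides of $j$. Each of these is empty or belongs to $\scri_\omega$. It therefore suffices to obtain a Laurent polynomial in the $\delta_j$ with coefficients in $\N[\bfp]$. We use induction on $n$, the case $n=1$ being clear.

Denote the blocks of the layered matrix in positions $(i,i+1)$ and $(i+1,i)$ by $-X_i$ and $-p_iY_i$. The $X_i$ and $Y_i$ are $0$--$1$ matrices with at most one $1$ in each row, and so are their products. Let $j$ be first in $\omega$, so that $\delta_j=s_j$. Eliminating the layer $\Gamma_j$ gives a factor $s_j^{|\Gamma_j|}$ and changes the neighboring diagonal blocks to
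\[
s'_{j-1}\Id+\frac{p_{j-1}}{s_j}(\Id-X_{j-1}Y_{j-1})
\quad\text{and}\quad
s'_{j+1}\Id+\frac{p_j}{s_j}(\Id-Y_jX_j),
\]
where $s'_{j-1}=s_{j-1}-p_{j-1}/s_j$ and $s'_{j+1}=s_{j+1}-p_j/s_j$. It also creates the blocks
\[
-\frac1{s_j}X_{j-1}X_j\quad\text{and}\quad-\frac{p_{j-1}p_j}{s_j}Y_jY_{j-1}
\]
in positions $(j-1,j+1)$ and $(j+1,j-1)$. Conjugation by a diagonal matrix changes these last two scalars to $-1$ and $-p'$, where $p'=p_{j-1}p_j/s_j^2$. If $j=1$ or $j=n$, the blocks involving a missing layer are omitted.

We now have a layered matrix with $n-1$ layers, plus links of weights $p_{j-1}/\delta_j$ and $p_j/\delta_j$. Its parameters are those produced by eliminating $j$ from the tridiagonal matrix, so their pivots are the remaining $\delta_i$. Lemma~\ref{lem.contract} and the inductive hypothesis complete the proof.
\end{proof}

In particular each continuant, and hence each $s_j$, has such an expansion. So the $2n-1$ elements $p_j$ and $K_I$ $(I\in\scri_\omega)$ generate the field $\Q(s_1,\dots,s_n,\bfp)$, and they are algebraically independent. The expansion is therefore unique. We call it the \emph{$\omega$-expansion}.

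\subsection{From Laurent expansions to polynomials}

The continuants $K_I$ with $I\ne\varnothing$ are irreducible. Indeed, \eqref{eq.K} is linear in $s_b$. By induction its first coefficient is irreducible, and that coefficient involves $s_{b-1}$ while the second does not, so the two are coprime. Distinct intervals give continuants in different sets of variables. Hence no continuant divides a product of other continuants.

For $\bfm\in\N^n$ put
\[
K^\bfm=\prod_{t\ge1}\ \prod_I K_I ,
\]
where $I$ runs over the maximal intervals of $\{j: m_j\ge t\}$. This equals $\prod_j s_j^{m_j}$ plus terms of lower total degree in the $s_j$. So the $K^\bfm$ form a basis of $\Z[\bfp][s_1,\dots,s_n]$ over $\Z[\bfp]$.

Call $\omega$ \emph{adapted} to $\bfm$ if it lists the indices by weakly decreasing $m_j$. In that case every interval $I$ occurring in $K^\bfm$ belongs to $\scri_\omega$: it is $I_j$, where $j$ is the element of $I$ that comes last.

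\begin{lemma}[Separation of basis elements]\label{lem.separate}
Let $\omega$ be adapted to $\bfm$, and let $\bfm'\ne\bfm$. Then the monomial $K^\bfm$ has coefficient zero in the $\omega$-expansion of $K^{\bfm'}$.
\end{lemma}

\begin{proof}
If all the intervals of $K^{\bfm'}$ lie in $\scri_\omega$, then $K^{\bfm'}$ is itself a monomial, different from $K^\bfm$. Otherwise it has a factor $K_B$ with $B\notin\scri_\omega$. Choose $\omega'$ adapted to $\bfm'$. Use the $\omega'$-expansions to evaluate all polynomials at the real point where
\[
p_j=1\ \text{ for all }j,\qquad K_B=\tfrac12,\qquad
K_I=1\ \text{ for }I\in\scri_{\omega'}\setminus\{B\}.
\]
At this point $K^{\bfm'}\le\frac12$.

We claim that $K_I\ge1$ there for every interval $I\ne B$. The $\omega'$-expansion of $K_I$ has nonnegative integer coefficients. Some term in it must contain $K_B$ to a nonpositive power, since otherwise clearing denominators would show that $K_B$ divides a product of other continuants. That term alone is at least $1$, which proves the claim.

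Thus all the $K_I$ with $I\in\scri_\omega$ are at least $1$, and so $K^\bfm\ge1$. By Lemma~\ref{lem.elim}, the $\omega$-expansion of $K^{\bfm'}$ has coefficients in $\N[\bfp]$. If it contained $K^\bfm$, we would get $K^{\bfm'}\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.layered}]
Write the determinant as $\sum_\bfm\gamma_\bfm K^\bfm$ with $\gamma_\bfm\in\Z[\bfp]$. Fix $\bfm$ and an ordering $\omega$ adapted to it. By Lemma~\ref{lem.separate}, $\gamma_\bfm$ is the coefficient of $K^\bfm$ in the $\omega$-expansion of the determinant. By Lemma~\ref{lem.elim}, it lies in $\N[\bfp]$.
\end{proof}

\section{The middle factor: Proof of Theorem~\ref{thm.M}}\label{sec.M}

Fix $I,J\subset\N$ of size $n$. Choose $N\ge1$ with $I\subseteq[0,N]$ and $J\subseteq[0,2N]$. Complements $I^c$ and $J^c$ will be taken in $[0,2N]$. Consider the lattice triangle
\[
V=\{(i,j):\ 0\le j\le2N,\ 0\le i\le\min(j,2N-j)\}.
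\]
We call $i$ the \emph{height} and $j$ the \emph{layer} of the vertex $(i,j)$. Layer $j$ has a \emph{base} vertex $\sigma_j=(0,j)$ and a \emph{top} vertex $\tau_j=(\min(j,2N-j),j)$. These coincide when $j=0$ or $j=2N$.

No step leaves a top vertex. From any other vertex $(i,j)$ we allow the following steps, all of which stay in $V$:
\[
\begin{array}{l|cccc}
\text{to}&(i+1,j)&(i-1,j)\ \text{if }i\ge1&(i,j-1)&(i,j+1)\\\hline
\text{weight}&1&\alpha_{2i-1}\alpha_{2i}&x&xp
\end{array}
\]
Let $A$ be the $V\times V$ matrix whose off-diagonal entries are the negatives of the step weights. Its diagonal entry is $1$ at a top vertex, and $xs+\alpha_{2i}+\alpha_{2i+1}$ at any other vertex of height $i$. The highest power of $s$ shows that $\det A\ne0$.

The following expansion is a form of Fomin's identity \cite{Fomin}.

\begin{lemma}[Path expansion]\label{lem.paths}
We have
\begin{equation}\label{eq.paths}
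\det M_{I,J}=\sum_\scrp {\rm wt}(\scrp)\,\det A_{W(\scrp)} .
\end{equation}
Here $\scrp$ runs over the families of vertex-disjoint self-avoiding paths from $\{\sigma_j\}_{j\in J^c}$ to $\{\tau_k\}_{k\in I^c}$, paths of length zero being allowed. The factor ${\rm wt}(\scrp)$ is the product of the step weights, and $W(\scrp)$ is the set of non-top vertices not visited by $\scrp$.
\end{lemma}

\begin{proof}
Define a matrix $Z$, indexed by $[0,2N]$, by $Z_{jk}=(A^{-1})_{\sigma_j,\tau_k}$. For $l\in[0,2N]$, consider the function on $V$ given by
\[
U_l(i,j)=(-1)^{j+l}\,[u^l]\,u^{j-i}\ell_i(u).
\]
Multiplying \eqref{eq.ell}, with $k=i$, by $u^{j-i-1}$ shows that $AU_l$ vanishes at every non-top vertex. At the top vertices it equals $U_l$. Since $U_l(\sigma_j)=\delta_{jl}$, we get $\sum_kZ_{jk}U_l(\tau_k)=\delta_{jl}$. So $Z$ is invertible, and
\[
(Z^{-1})_{kl}=U_l(\tau_k)=(-1)^{k+l}M_{kl}\qquad\text{for }k\le N .
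\]
Jacobi's formula for the minors of an inverse matrix now gives
\begin{equation}\label{eq.jacobi}
\det M_{I,J}=\det Z_{J^c,I^c}\,/\det Z .
\end{equation}

Next take any subsets $S=\{j_1<\dots<j_m\}$ and $S'=\{k_1<\dots<k_m\}$ of $[0,2N]$. For each $a$, subtract a new indeterminate $z_a$ from the entry $(\tau_{k_a},\sigma_{j_a})$ of $A$. The determinant becomes
\[
\det A\cdot\det\bigl(\delta_{ab}-Z_{j_ak_b}z_b\bigr)_{a,b=1}^m ,
\]
in which $z_1\cdots z_m$ has coefficient $(-1)^m\det A\,\det Z_{S,S'}$.

We compute the same coefficient from the cycle expansion of the determinant. Removing the $m$ new steps from the cycles that contain them leaves a family $\scrp$ of disjoint paths from the $\sigma_{j_a}$ to the $\tau_{k_b}$. Each of these cycles contributes $-1$ times its weight. The base vertices lie in order along one side of the triangle, and the top vertices lie in order along the other two. By planarity, $\scrp$ must join $\sigma_{j_a}$ to $\tau_{k_a}$ for every $a$, so there are exactly $m$ such cycles. The unvisited vertices contribute their principal minor, from which the top vertices can be dropped because their rows are unit vectors. Hence
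\begin{equation}\label{eq.fomin}
\det A\,\det Z_{S,S'}=\sum_\scrp{\rm wt}(\scrp)\det A_{W(\scrp)} .
\end{equation}

When $S=S'=[0,2N]$, the starting points fill height $0$. So every path of positive length first steps up, these steps fill height $1$, and so on. The only family is the vertical one, which has weight $1$ and covers $V$. Thus $\det A\,\det Z=1$, and \eqref{eq.paths} follows from \eqref{eq.jacobi} and \eqref{eq.fomin}.
\end{proof}

The next lemma is what allows us to stop at $h_n$.

\begin{lemma}[Width of the unvisited regions]\label{lem.width}
For every $\scrp$ in \eqref{eq.paths}, each connected component of $W(\scrp)$ in the square grid meets at most $n$ layers.
\end{lemma}

\begin{proof}
Let a component have extreme vertices $(i,j)$ and $(i',j')$, with $j\le j'$. Draw a polygonal curve in the triangle as follows. Go diagonally from $\sigma_0$ to $(i,i)$, and at constant height to $(i,j)$. Continue inside the component to $(i',j')$. Then go at constant height to $(i',2N-i')$, and diagonally to $\sigma_{2N}$. This curve contains at most $j+(2N-j')$ lattice points outside the component.

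The curve joins the two ends of the base, so it meets every path from a base vertex to a top vertex. It does so at a lattice point, since a diagonal segment meets grid edges only at lattice points. The $2N+1-n$ paths of $\scrp$ are disjoint and avoid the component. Therefore $2N+1-n\le j+2N-j'$, that is, $j'-j+1\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.M}]
In \eqref{eq.paths}, ${\rm wt}(\scrp)$ is a monomial in $x$, $p$ and the $\alpha_i$. Also, $\det A_{W(\scrp)}$ is the product of the $\det A_W$ over the components $W$ of $W(\scrp)$. So it suffices to consider one component.

Conjugate $A_W$ by the diagonal matrix with entries $(xp)^j/(\alpha_1\alpha_3\cdots\alpha_{2i-1})$. The four step weights, in the order listed above, become
\[
\alpha_{2i+1},\qquad\alpha_{2i},\qquad x^2p,\qquad 1 .
\]
The result is a layered matrix with parameters $s_j=xs$ and $p_j=x^2p$, plus links of weights $\alpha_{2i+1}$ and $\alpha_{2i}$ in each row of height $i$. By Lemma~\ref{lem.width} it has at most $n$ layers. For these parameters, a continuant of length $m$ equals $x^mh_m$. Lemma~\ref{lem.contract} and Theorem~\ref{thm.layered} now give the assertion.
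\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\section{Necessity and applications}\label{sec.necessity}

We use two classical determinant formulae. Let $Q$ be tridiagonal with superdiagonal $1$ and subdiagonal $\beta_1,\beta_2,\dots$, and let $O$ be its output matrix. Then
\begin{align}
\det O_{[1,n],[0,n-1]}&=\det Q_{[0,n-1]},\label{eq.det1}\\
\det(O_{i+j+1,0})_{i,j=0}^{n-1}&=\det Q_{[0,n-1]}\,\prod_{k=1}^{n-1}\beta_k^{\,n-k}.\label{eq.det2}
\end{align}
Indeed, $O$ is unit-lower-triangular and $O_{i+1,k}=(OQ)_{ik}$, which gives \eqref{eq.det1}. Reversing walks gives $(Q^j)_{k0}=\beta_1\cdots\beta_k\,O_{jk}$. So the matrix in \eqref{eq.det2} is a leading block of $OQ\,{\rm diag}(\beta_1\cdots\beta_k)\,O^{\rm T}$, and \eqref{eq.det2} follows.

\begin{proof}[Proof of Theorem~\ref{thm.iff}]
The two forms of (i) are equivalent by (F2). Theorem~\ref{thm.main}, applied in $R[\lambda]$, shows that (i) implies (ii), (iii) and (iv). Setting $x=0$ shows that (iii) implies (ii).

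For the converses, note first that $\sfL_{20}=\scrl_2(0)=\lambda p+\lambda^2f^2$. So each of (ii) and (iv) implies $p\ge0$. Next, let $P'$ be obtained from $P$ by setting $\lambda=0$ and deleting row and column $0$. The zeroth column of $P$ vanishes at $\lambda=0$, so $P'$ has output matrix $(\sfL_{i+1,k+1})|_{\lambda=0}$. Its subdiagonal entries are $k(k+1)p$ for $k\ge1$. Lemma~\ref{lem.slots} gives
\begin{equation}\label{eq.lowest}
\det P_{[0,n-1]}=(n-1)!\,c_n\,\lambda+O(\lambda^2),\qquad
\det P'_{[0,n-1]}=n!\,h_n .
\end{equation}

Assume (ii), and let $n\le r$. By \eqref{eq.det1}, the two determinants in \eqref{eq.lowest} are $n\times n$ minors of $\sfL$ and of $\sfL|_{\lambda=0}$, respectively. Hence $c_n,h_n\ge0$.

Finally, assume (iv), and let $n\le r$. Apply \eqref{eq.det2} to $P$. It shows that the coefficient of $\lambda^n$ in $\det(\scrl_{i+j+1}(0))_{i,j=0}^{n-1}$ is a positive integer times $p^{\binom n2}c_n$. At $\lambda=0$ we have $\scrl_m(x)=\sfL_{m1}x+O(x^2)$ for $m\ge1$. So \eqref{eq.det2}, applied to $P'$, shows that the coefficient of $\lambda^0x^n$ in $\det(\scrl_{i+j+2}(x))_{i,j=0}^{n-1}$ is a positive integer times $p^{\binom n2}h_n$. If $p$ can be cancelled, (i) follows.
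\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.real}]
We have the Chebyshev factorization
\[
h_n=\prod_{k=1}^n\Bigl(s-2\sqrt p\,\cos\frac{k\pi}{n+1}\Bigr).
\]
If $s\ge2\sqrt p\cos\frac\pi{r+1}$, then $h_r\ge0$ and $h_n>0$ for $0\le n<r$. Otherwise, take the least $n\ge1$ with $s<2\sqrt p\cos\frac\pi{n+1}$. Then $n\le r$, the first factor of $h_n$ is negative and the others are positive, so $h_n<0$.

In the first case, $c_n\ge0$ means $f\ge p\,h_{n-2}/h_{n-1}$. These bounds increase for $1\le n\le r$, because $h_{n-1}^2-h_nh_{n-2}=p^{n-1}>0$. So only the last one matters, and Theorem~\ref{thm.iff} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.edge}]
Here $s=v_-+v_+$ and $p=v_-v_+$, so $h_n=\sum_{i=0}^nv_-^iv_+^{n-i}$. In part (a),
\[
c_n=a\,v_-^n+b\,v_+^n+(a+b-1)\sum_{0<i<n}v_-^iv_+^{n-i},
\]
and we apply Theorem~\ref{thm.iff}.

In part (b), $c_n=h_n$. The Schur polynomials in two variables are the products $p^ih_n$, and their nonnegative integer combinations are closed under multiplication. Take these combinations as the nonnegative elements of $R=\Z[v_-,v_+]$, and apply Theorem~\ref{thm.main} in $R[\lambda]$. Each coefficient in question is homogeneous in $v_-,v_+$, and for such polynomials Schur-positivity means that the coefficients are nonnegative, symmetric and unimodal.
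\end{proof}

Our factorization \eqref{eq.factor} uses the fact that paths and cycles carry the same weights. It therefore leaves the following question open. For real weights and $r=\infty$, the criterion of \cite{Zhu26} applies.

\begin{problem}
Find the analogue of Theorem~\ref{thm.iff} for the matrix of \cite[Section 4.1]{DDPS}, in which vertices on paths and vertices on cycles have independent weights.
\end{problem}

\appendix
\section{Multiple Laguerre polynomials on the diagonal}\label{app.multiple}

The monic unsigned multiple Laguerre polynomials \cite{Sokal} are
\[
\scrl_{(n_1,\dots,n_m)}(x)=e^{-x}\sum_{N\ge0}\frac{x^N}{N!}\prod_{i=1}^m(\beta_i+N)^{\overline{n_i}},
\]
where the bar denotes a rising factorial. Sokal \cite[Section 3]{Sokal} conjectured that $(\scrl_{n\mathbf k}(x))_{n\ge0}$ is Hankel-TP in $\Z[x,\beta_1,\dots,\beta_m]$ for every $\mathbf k\in\N^m$. The case $m=1$ is \cite[Theorem 1.1(c)]{DDPS}. We show that the factorization in \cite[Proposition 5.2]{DDPS} extends to every $m$ on the diagonal. We have no proof for general $\mathbf k$.

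\begin{theorem}[The diagonal case of Sokal's conjecture]
For all $m,k\ge1$ and $\mathbf k=(k,\dots,k)\in\N^m$, the sequence $(\scrl_{n\mathbf k}(x))_{n\ge0}$ is Hankel-TP in $\Z[x,\beta_1,\dots,\beta_m]$.
\end{theorem}

\begin{proof}
The Hankel matrix for general $k$ is a submatrix of the one for $k=1$, so let $a_n=\scrl_{(n,\dots,n)}$. The identity $(\beta+N)^{\overline{n+1}}=(\beta+N)(\beta+N+1)^{\overline n}$ gives
\[
a_{n+1}=\Bigl(\prod_{i=1}^m\bigl[x(1+\partial_x)+\beta_i\bigr]\Bigr)(1+\partial_x)\,a_n .
\]
Represent a polynomial $a$ by the row vector of coefficients of $a(x+u)$ in powers of $u$. Then $1+\partial_x$ acts on the right as the lower-bidiagonal matrix $C$ with $C_{jj}=1$ and $C_{j,j-1}=j$. Multiplication by $x$ acts as the upper-bidiagonal matrix $U$ with $U_{jj}=x$ and $U_{j,j+1}=1$. Hence $a_n(x)=(Q^n)_{00}$, where
\[
Q=C\prod_{i=1}^m(CU+\beta_i\Id).
\]
Every factor is TP by (F1) and (F2), and (F3) finishes the proof.
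\end{proof}

\end{document}
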